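\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\detres}{{\det}_{\rm res}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Multiplicativity of the residue determinant]{An Elementary Proof that the Residue Determinant is Multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

This paper gives a short proof of Scott's theorem that the residue determinant of elliptic pseudodifferential operators ($\psi$dos) is multiplicative and independent of the spectral cut. The operators may have any real orders, and their cuts need not be related.

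The proof starts from the symbol calculus and the trace property of the residue on classical operators. It consists of Stokes' theorem on a cube and a count of derivatives in the composition formula. It uses no Campbell--Hausdorff series, analytic continuation or $K$-theory. Wodzicki's theorem that projections have zero residue, which is an input to the original treatment, comes out as a corollary.

\section{The Residue Determinant and its Multiplicativity}

Let $E$ be a complex vector bundle over a closed manifold $M$ of dimension $n\geq1$. We work modulo smoothing operators throughout, and write $\Sy^\alpha=\Psi^\alpha(E)/\Psi^{-\infty}(E)$ for the classical $\psi$dos of order $\alpha\in\R$ taken in this sense. In a chart, $A\in\Sy^\alpha$ is given by its symbol $(a_0,a_1,\ldots)$, where the matrix $a_j(x,\xi)=\sigma(A)_{\alpha-j}(x,\xi)$ is homogeneous of degree $\alpha-j$ in $\xi\neq0$. The Guillemin--Wodzicki residue is the functional
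\begin{equation}\label{e:res}
\res A=\frac1{(2\pi)^n}\int_M\int_{|\xi|=1}\tr\sigma(A)_{-n}(x,\xi)\,dS(\xi)\,dx
\end{equation}
on the algebra $\Sy^{\Z}=\bigcup_{k\in\Z}\Sy^k$.

A real number $\theta$ is a \emph{principal angle} for $A$ if the ray $R_\theta=e^{i\theta}[0,\infty)$ misses the spectrum of $a_0(x,\xi)$ for all $x$ and all $\xi\ne0$. There is then a logarithm $\log_\theta A$, recalled in Section 2. It is not classical unless $\alpha=0$, but \eqref{e:res} still has an invariant meaning for it \cite{Ok2}. Scott \cite{Sc} defines the \emph{residue determinant} by
\[
\detres A=\exp(\res\log_\theta A).
\]
By construction it involves only $a_0,\ldots,a_n$. We prove his multiplicativity theorem in its logarithmic form, together with the independence of the angle.

\begin{thm}[{\cite[Theorem 1.7 and Proposition 1.5]{Sc}}]\label{t:mult}
Let $A,B$ be classical $\psi$dos of orders $\alpha,\beta\in\R$, and let $\theta,\phi,\psi$ be any principal angles for $A$, $B$, $AB$ respectively. Then
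\begin{equation}\label{e:mult}
\res\log_\psi(AB)=\res\log_\theta A+\res\log_\phi B .
\end{equation}
In particular, $\res\log_\theta A$ does not depend on $\theta$, and
\[
\detres(AB)=\detres(A)\cdot\detres(B).
\]
\end{thm}

The difference between the two sides of \eqref{e:mult} is the integral of $\res(U^{-1}dU)$ around an explicit loop. So the substance of the theorem is the following, in which a dot denotes $d/dt$.

\begin{thm}\label{t:loop}
Let $U_t$, $0\leq t\leq1$, be a smooth path of invertible elements of $\Sy^0$ with $U_0=U_1=I$. Then
\[
\int_0^1\res(U_t^{-1}\dot U_t)\,dt=0 .
\]
\end{thm}

If $P\in\Sy^0$ is idempotent, the loop $U_t=I-P+e^{2\pi it}P$ has $U_t^{-1}\dot U_t=2\pi iP$. This gives Wodzicki's theorem.

\begin{cor}[\cite{Wo1}]\label{c:proj}
If $P\in\Sy^0$ and $P^2=P$, then $\res P=0$.
\end{cor}

Theorem \ref{t:mult} also implies this corollary, since
\[
\log_{3\pi/2}(I-2P)-\log_{\pi/2}(I-2P)=2\pi iP .
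\]
Any proof of Theorem \ref{t:mult} must therefore either import Wodzicki's theorem or prove it.

\begin{rem}
[1] The proof in \cite{Sc} expands $\log(A^sB^t)$ for small $s,t$ by the Campbell--Hausdorff formula in Okikiolu's finite-dimensional symbol algebras \cite{Ok1}. It then applies her trace property for logarithmic operators \cite{Ok2} and continues analytically to $s=t=1$. Corollary \ref{c:proj} is quoted to handle changes of angle. Variational formulas for $\log(AB)-\log A-\log B$, as in \cite{OuPa}, also involve logarithms of intermediate products such as $A^tB$. The hypotheses of Theorem \ref{t:mult} say nothing about principal angles for these products, and we never take their logarithms.

[2] Defining a determinant by integrating a trace along paths is an idea of de la Harpe and Skandalis \cite{HaSk} and, for the residue, of Wodzicki \cite{Wo2}. The closest earlier work is that of Rochon \cite[\S7]{Ro} and of Lescure and Paycha \cite{LePa}, who treat the residue determinant in this way. The vanishing of the periods in Theorem \ref{t:loop} is thus not a new statement. Rochon obtains it from Bott periodicity and the regularity of the eta function at the origin. That regularity is a theorem of Atiyah--Patodi--Singer and Gilkey \cite{APS,Gi}, proved with $K$-theory. Corollary \ref{c:proj} is usually derived from the same theorem \cite{BrLe}, or from Wodzicki's characterization of local invariants of spectral asymmetry \cite{Wo1}. The simplification offered here is to replace all of this by a pointwise statement about symbols, Lemma \ref{l:vanish}.

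[3] The tools are borrowed from index theory. The Stokes argument is a Chern--Simons transgression \cite{ChSi}, written as in \cite{Qu}. The use of commutators with coordinates and derivatives is modelled on Fedosov's index formula \cite{Fe} and its algebraic descendants \cite{NeTs,ENN}. The Euclidean embedding is suggested by \cite{AtSi}, and counting Grassmann variables against derivatives by \cite{Ge}. Perrot's algebraic proof of the index theorem by means of the residue \cite{Pe} is related in spirit. No result of these papers is used. We do not know of an earlier appearance of Lemma \ref{l:vanish} or of the resulting proof of Theorem \ref{t:loop}.
\end{rem}

\section{Preliminaries}

We use three standard facts about classical symbols.

The first is the composition formula: with $D_x=-i\partial_x$,
\begin{equation}\label{e:comp}
(a\circ b)_j=\sum_{|\mu|+k+l=j}\frac1{\mu!}\,\partial_\xi^\mu a_k\,D_x^\mu b_l .
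\end{equation}
A family is called smooth if its components are jointly smooth in the parameters and in $(x,\xi)$, $\xi\neq0$. Families are differentiated componentwise, and \eqref{e:comp} gives the Leibniz rule.

The second is the trace property \cite{Gu,Wo2} (see also \cite{Le}):
\begin{equation}\label{e:trace}
\res(ST)=\res(TS)\qquad(S\in\Sy^\alpha,\ T\in\Sy^\beta,\ \alpha+\beta\in\Z).
\end{equation}

The third is the symbolic part of Seeley's construction of powers \cite{Se}. Let $A\in\Sy^\alpha$ have principal angle $\theta$, and let $(r_0,r_1,\ldots)$ be the inverse of $(a_0-\lambda,a_1,a_2,\ldots)$ for the product \eqref{e:comp}. By definition, the $j$th components of $A_\theta^t$ and $\log_\theta A$ are
\[
\frac i{2\pi}\oint\lambda^t\,r_j(x,\xi,\lambda)\,d\lambda
\qquad\text{and}\qquad
\frac i{2\pi}\oint\log\lambda\;r_j(x,\xi,\lambda)\,d\lambda .
\]
Here $\theta-2\pi<\arg\lambda<\theta$, and the contour surrounds the spectrum of $a_0(x,\xi)$ in $\mathbb C\setminus R_\theta$. Then $A_\theta^t\in\Sy^{\alpha t}$ is smooth in $t\in\R$, and
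\begin{equation}\label{e:powers}
A_\theta^0=I,\qquad A_\theta^1=A,\qquad A_\theta^{t+h}=A_\theta^tA_\theta^h,\qquad
\frac d{dt}\Big|_{t=0}A_\theta^t=\log_\theta A .
\end{equation}
For symbols the sign of $\alpha$ plays no role. The order of $A^t_\theta$ comes from $r_j(x,c\xi,c^\alpha\lambda)=c^{-\alpha-j}r_j(x,\xi,\lambda)$ for $c>0$. The rules \eqref{e:powers} come from the resolvent identity and Cauchy's formula. The local symbols patch together because changes of chart respect \eqref{e:comp}.

\medskip

We now set up the lemma on which the proof rests. Suppose that $E$ is trivialized, so that vector fields act on its sections. Embed $M$ in some $\R^N$, with coordinate functions $f_1,\ldots,f_N$ on $M$. Let $\Pi(x)$ be the orthogonal projection of $\R^N$ onto $T_xM$, and let $V_j=\Pi e_j$ be the vector field obtained by projecting the $j$th basis vector. Thus $f_j\in\Sy^0$ and $V_j\in\Sy^1$.

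Let $\Lambda$ be the exterior algebra on $2N$ generators $\e_1,\ldots,\e_N,\eta_1,\ldots,\eta_N$. In $\Lambda\otimes\Sy^\Z$, where the generators commute with operators, put
\begin{equation}\label{e:Z}
Z=\sum_{j=1}^N(\e_jf_j+\eta_jV_j),\qquad
\omega=\sum_{j=1}^N\eta_j\e_j,\qquad
\Omega=\omega-Z^2 .
\end{equation}
The element $\omega$ is central. On $\R^N$ itself the canonical commutation relations would give $\Omega=0$. For $Y\in\Lambda\otimes\Sy^\Z$, let $Y^{\rm top}\in\Sy^\Z$ be the coefficient of $\eta_1\e_1\cdots\eta_N\e_N$. For example, $(\omega^N)^{\rm top}=N!$.

\begin{lem}\label{l:vanish}
Let $Y$ be a finite product, in any order, of factors of the forms
\[
\Omega,\qquad T,\qquad [Z,T]=ZT-TZ,
\]
where $T\in\Sy^0$ may change from factor to factor. Then $\sigma(Y^{\rm top})_{-n}=0$ in every chart. In particular, $\res Y^{\rm top}=0$.
\end{lem}

\section{Proofs}

We deduce Theorem \ref{t:mult} from Theorem \ref{t:loop}, then Theorem \ref{t:loop} from Lemma \ref{l:vanish}, and finally prove the lemma.

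\bigskip
\noindent{\bf Proof of Theorem \ref{t:mult}}

\begin{proof}
For a smooth path $S_t$ of invertible symbols of fixed order, write $\rho(S_t)=\res(S_t^{-1}\dot S_t)$. By the Leibniz rule and \eqref{e:trace},
\begin{equation}\label{e:add}
\rho(S_tT_t)=\rho(S_t)+\rho(T_t).
\end{equation}
Choose a metric on $M$ and $Q\in\Sy^1$ with principal symbol $|\xi|I$. Take the powers and the logarithm of $Q$ with angle $\pi$. The path
\[
A_t=A_\theta^t\,Q^{(1-t)\alpha}
\]
is invertible, has fixed order $\alpha$, and runs from $Q^\alpha$ to $A$. The derivative at $h=0$ of $A_\theta^hQ^{-h\alpha}\in\Sy^0$ is $L=\log_\theta A-\alpha\log Q$, so $L\in\Sy^0$. By \eqref{e:powers}, $\dot A_t=A_\theta^tLQ^{(1-t)\alpha}$. Hence, by \eqref{e:trace},
\begin{equation}\label{e:rho}
\rho(A_t)=\res\big(Q^{-(1-t)\alpha}LQ^{(1-t)\alpha}\big)=\res\log_\theta A-\alpha\res\log Q .
\end{equation}
Define $B_t=B_\phi^tQ^{(1-t)\beta}$ and $C_t=(AB)_\psi^tQ^{(1-t)(\alpha+\beta)}$ in the same way. Then $U_t=C_t^{-1}A_tB_t$ has order zero, and $U_0=U_1=I$. Apply \eqref{e:add}, and \eqref{e:rho} for each of the three paths. The multiples of $\res\log Q$ cancel, leaving
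\[
\rho(U_t)=\res\log_\theta A+\res\log_\phi B-\res\log_\psi(AB)
\]
for every $t$. This constant is zero by Theorem \ref{t:loop}, which proves \eqref{e:mult}. The case $B=I$, $\phi=\pi$ gives the independence of the angle.
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{t:loop}}

\begin{proof}
Choose $E'$ with $E\oplus E'$ trivial. Replacing $U_t$ by $U_t\oplus I$ does not change the integral, so we may assume that $E$ is trivial.

Consider differential forms on the cube $[0,1]^3$, with coordinates $(s,t,u)$ and with coefficients in $\Lambda\otimes\Sy^\Z$. The differentials $ds,dt,du$ anticommute with the $\e_j,\eta_j$, and are written to their left. Applying $Y\mapsto\res Y^{\rm top}$ to the coefficients gives a map $\tau$ to ordinary forms on the cube. It commutes with $d$, and by \eqref{e:trace} it vanishes on graded commutators.

Write $U=U_t$ and set
\[
\Gamma_0=uZ,\qquad \Gamma_1=U^{-1}dU+U^{-1}\Gamma_0U,\qquad \Gamma=(1-s)\Gamma_0+s\Gamma_1 .
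\]
Let $F=d\Gamma+\Gamma^2$ and $G=(\omega-F)^{N+1}$. Since $G$ has degree $2N+2$ in the anticommuting variables, $\tau(G)$ is a $2$-form. The Bianchi identity $dF=F\Gamma-\Gamma F$ gives $dG=G\Gamma-\Gamma G$, so $\tau(G)$ is closed. By Stokes' theorem,
\begin{equation}\label{e:stokes}
\int_{\partial[0,1]^3}\tau(G)=0 .
\end{equation}

To evaluate this, put
\[
F_0=d\Gamma_0+\Gamma_0^2=du\,Z+u^2Z^2,\qquad
\Theta=\Gamma_1-\Gamma_0=dt\,U^{-1}\dot U+u\,U^{-1}[Z,U].
\]
We have $d\Gamma_1+\Gamma_1^2=U^{-1}F_0U$ and $\Gamma^2=(1-s)\Gamma_0^2+s\Gamma_1^2-s(1-s)\Theta^2$. Therefore
\begin{equation}\label{e:F}
F=(1-s)F_0+s\,U^{-1}F_0U+ds\,\Theta-s(1-s)\Theta^2 .
\end{equation}
Now pull \eqref{e:F} back to the six faces.

On $s=0$ and $s=1$ we get $F_0$ and $U^{-1}F_0U$. On $t=0$ and $t=1$ we have $U=I$ and $\Theta=0$, and we get $F_0$. In these four cases the only differential that occurs is $du$, so the $2$-form $\tau(G)$ vanishes.

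On $u=1$ we get
\[
\omega-F=(1-s)\Omega+s\,U^{-1}\Omega U-ds\,\Theta+s(1-s)\Theta^2 .
\]
The coefficient of $ds\,dt$ in $G$ is thus a linear combination of products of $\Omega$, $U^{\pm1}$, $\dot U$ and $[Z,U]$. So $\tau(G)$ vanishes on this face by Lemma \ref{l:vanish}.

On $u=0$ we get $F=ds\,dt\,U^{-1}\dot U$, and so
\[
\tau(G)=-(N+1)!\,\res(U^{-1}\dot U)\,ds\,dt .
\]
Hence \eqref{e:stokes} is the assertion of the theorem.
\end{proof}

\bigskip
\noindent{\bf Proof of Lemma \ref{l:vanish}}

\begin{proof}
The assertion is local. Let $m=N-n$, and work in a chart over which the normal bundle has an orthonormal frame $w_1,\ldots,w_m$. Write $w_{\nu j}$ for the components of $w_\nu$ in $\R^N$.

\smallskip
\emph{Step 1: $\Omega$ is a sum of $m$ products.} As an $\R^N$-valued function, $V_k=e_k-\sum_\nu w_{\nu k}w_\nu$. Let $W_{\nu k}=\Pi\,V_k(w_\nu)$ be the tangential part of the derivative of $w_\nu$ along $V_k$. The bracket $[V_j,V_k]=V_j(V_k)-V_k(V_j)$ is tangent to $M$, so it is unchanged by $\Pi$. Since $\Pi w_\nu=0$, this gives
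\[
[V_j,V_k]=\sum_\nu(w_{\nu j}W_{\nu k}-w_{\nu k}W_{\nu j}).
\]
Also $[V_j,f_k]=V_j(f_k)=\delta_{jk}-\sum_\nu w_{\nu j}w_{\nu k}$. Substituting these in
\[
Z^2=\sum_{j,k}\eta_j\e_k[V_j,f_k]+\frac12\sum_{j,k}\eta_j\eta_k[V_j,V_k],
\]
we obtain
\begin{equation}\label{e:factor}
\Omega=\sum_{\nu=1}^mH_\nu K_\nu,\qquad
H_\nu=\sum_j\eta_jw_{\nu j},\qquad
K_\nu=\sum_j(\e_jw_{\nu j}-\eta_jW_{\nu j}).
\end{equation}
By linearity we may replace each $\Omega$ in $Y$ by a single product $H_\nu K_\nu$. Then $Y$ has $k$ factors of type $H$ and $k$ of type $K$, for some $k\geq0$.

\smallskip
\emph{Step 2: all derivatives fall on the factors $H$ and $K$.} Define the \emph{weight} of a term of a symbol to be its degree of homogeneity in $\xi$ plus its degree in the variables $\e_j$. The symbol of $H_\nu$ has weight $0$ and is independent of $\xi$. The symbol of $K_\nu$ is
\begin{equation}\label{e:K}
\sum_j\e_jw_{\nu j}-i\sum_j\eta_j\,\xi(W_{\nu j}),
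\end{equation}
which has weight $1$. Let $T\in\Sy^0$ have principal symbol $p$. Since $f_j$ and $V_j$ are scalar, $[f_j,T]\in\Sy^{-1}$ and $[V_j,T]\in\Sy^0$. So all terms in the symbols of $T$ and $[Z,T]$ have weight at most $0$. By \eqref{e:comp}, their parts of weight $0$ are respectively $p$ and
\begin{equation}\label{e:comm}
i\sum_{j,l}\e_j\,\frac{\partial f_j}{\partial x_l}\,\frac{\partial p}{\partial\xi_l}
\ +\ (\text{terms without any }\e_j).
\end{equation}

Expand the symbol of $Y$ by \eqref{e:comp} and the Leibniz rule. Up to a constant, each term is a pointwise product, formed by choosing a part of pure weight from each factor and distributing $\ell$ derivatives in $x$ and $\ell$ derivatives in $\xi$ among these parts, for some $\ell\ge0$. Its weight is $k-\ell-q$, where $-q\leq0$ is the total weight of the parts chosen from the factors $T$ and $[Z,T]$. A term contributing to $\sigma(Y^{\rm top})_{-n}$ has weight $N-n=m$, so
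\begin{equation}\label{e:count}
\ell+q=k-m .
\end{equation}

Consider a nonzero term satisfying \eqref{e:count}. The symbols of $H_1,\ldots,H_m$ are linear in the generators of $\Lambda$, with scalar coefficients. A pointwise product containing one of them twice is therefore zero. So at most $m$ of the $k$ factors $H$ are undifferentiated. The others, at least $k-m$ in number, each carry an $x$-derivative. By \eqref{e:count}, it follows that $q=0$, that $\ell=k-m$, and that every $x$-derivative falls on a factor $H$.

For the same reason, at least $k-m$ of the factors $K$ are differentiated. Only the $k-m$ derivatives in $\xi$ remain, so every one of them falls on a factor $K$.

The factors $H$, their derivatives, the $\xi$-derivatives of \eqref{e:K} and the symbols $p$ contain no $\e_j$. Thus the $\e_j$ enter our term only through undifferentiated factors \eqref{e:K} and \eqref{e:comm}.

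\smallskip
\emph{Step 3: one direction is missing.} Fix $(x,\xi)$ with $\xi\neq0$, and let $v\in T_xM\subset\R^N$ be the vector dual to $\xi$ for the Euclidean metric. Then
\[
v\neq0,\qquad \sum_jv_jw_{\nu j}=0,\qquad \sum_jv_j\frac{\partial f_j}{\partial x_l}=\xi_l .
\]
Let $\iota$ be the odd derivation of $\Lambda$ with $\iota\e_j=v_j$ and $\iota\eta_j=0$. At the point $(x,\xi)$ it annihilates \eqref{e:K}. It sends \eqref{e:comm} to $i\sum_l\xi_l\,\partial p/\partial\xi_l$, which is zero by Euler's identity because $p$ is homogeneous of degree $0$. So $\iota$ annihilates every factor of our term, and hence the term itself. Since $v\neq0$, the map $\iota$ is injective on the top degree of $\Lambda$. The top coefficient of the term is therefore zero at $(x,\xi)$. Summing over all terms gives $\sigma(Y^{\rm top})_{-n}=0$.
\end{proof}

\end{document}
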